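\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\MI}{\mathrm{MI}}

\title{On the Co-Word Problem for the Special Linear Group\\ and Polycyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the co-word problem for matrix groups, i.e., the language of all products of generators that differ from the identity matrix. A group is \emph{co-indexed} if this language is generated by an indexed grammar. The Higman--Thompson groups and Grigorchuk's group are co-indexed, and it has been open whether every finitely generated linear group is. We give a negative answer. First we construct a family of words in a polycyclic subgroup of $\SL(802,\Z)$ which all represent the same non-trivial central element. Then we show that any indexed grammar generating this family allows so many independent exchanges of factors that it also generates a word representing the identity. It follows that there is a polycyclic group which is not co-indexed, and that $\SL(m,\Z)$ is neither co-indexed nor co-ET0L for $m\ge 802$.
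\end{abstract}

\section{Introduction}

The complexity of a finitely generated group can be measured by the kind of grammar needed to describe its relations. The words representing the identity form a regular language exactly when the group is finite \cite{Anisimov}, and a context-free language exactly when it is virtually free \cite{MS}. Much larger classes of groups arise from the \emph{co-word problem}, the language of words that do not represent the identity, because a grammar can guess a reason why a word is non-trivial. A group is called \emph{co-context-free}, \emph{co-ET0L} or \emph{co-indexed} if its co-word problem lies in the corresponding class of languages. Each of these properties implies the next.

\begin{problem}\label{prob}
Is every finitely generated group of matrices co-indexed? In particular, are all polycyclic groups and all the groups $\SL(m,\Z)$ co-indexed?
\end{problem}

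In 2005, Holt, Rees, R\"over and Thomas \cite{HRRT} settled the context-free version of the problem. Using the semilinearity of context-free languages, they proved that a polycyclic group is co-context-free only if it is virtually abelian. The co-context-free groups include the Higman--Thompson groups \cite{LS}; see \cite{BBIP} for recent work on this class. In 2006, Holt and R\"over \cite{HR} began the study of co-indexed groups and showed that they include all finitely generated bounded automata groups, such as Grigorchuk's group. These examples were later shown to be co-ET0L \cite{CEF,BE}, and Al Kohli, Holt and Rees \cite{AHR} obtained further ones by taking free, direct and wreath products.

Negative results have been much harder to find. Indexed languages are in NP \cite{Rounds}, so a group with a sufficiently hard word problem is not co-indexed. This says nothing about groups of integer matrices, whose word problem is solvable in logarithmic space \cite{LZ}. Semilinearity fails for indexed languages. The pumping and shrinking lemmas \cite{Hayashi,Gilman} turn a non-trivial word into other words, but give no means of making one of them exactly trivial. Moreover, a non-trivial product of $n$ generators stays non-trivial modulo some prime of size $O(n)$, so a nondeterministic machine can certify it in one pass with $O(\log n)$ bits of memory. As far as we know, no linear group has been shown not to be co-indexed, or even not to be co-ET0L.

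In this paper, we answer all parts of Problem~\ref{prob} negatively. We exhibit a polycyclic group $P\le \SL(802,\Z)$ with a central element $\zeta$ such that every indexed language containing all words for the positive powers of $\zeta$ also contains a word for the identity (Theorem~\ref{thm:main}).

The proof starts from a random word representing $\zeta^N$, where $N$ is highly divisible. Exchanges of factors change its value by translations, and these add up. If no combination of exchanges cancels $\zeta^N$, then almost all of them nearly preserve a single character of the translation group (Section~\ref{sec:exchange}). We apply this fact at $O(\log\log n)$ scales to show that the layout of a derivation has a short description (Section~\ref{sec:charts}). A last application, in which we exchange parts of the stacks, compresses the random word and gives a contradiction (Section~\ref{sec:main}).

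Several ingredients are borrowed. Exchanging factors between many words of the same length is the idea of the interchange lemma for context-free languages \cite{ORW}. Fixing the stacks in advance is modelled on van Leeuwen's check-stack automata \cite{vL}, and Lemma~\ref{lem:split} is the usual cluster partition of a tree \cite{AHLT}. Lemma~\ref{lem:hash} combines the conditioning argument of \cite{Montanari,RT} with the entropy method for almost invariance \cite{KV}.

\section{Preliminaries}

Indexed languages are closed under inverse morphisms. Hence being co-indexed does not depend on the finite generating set and passes to finitely generated subgroups \cite{HRRT,HR}.

Every indexed language $\cL\subseteq\Sigma^+$ is generated by a grammar with rules of the forms
\[
U\to VV',\qquad U\to a,\qquad U\to Vf,\qquad Uf\to V,
\]
where $U,V,V'$ are nonterminals, $a\in\Sigma$ and $f$ is an index symbol \cite{Aho}. Each occurrence of a nonterminal carries a stack of index symbols. The four kinds of rules respectively copy the stack, discard it, push $f$ and pop $f$. Derivations start from a nonterminal $U_0$ with the empty stack.

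A \emph{board} is a finite rooted tree whose edges are labelled by index symbols or by $\star$. Its vertices are \emph{cells}, and a \emph{gate} is a pair $(U,s)$ of a nonterminal and a cell. An edge from $s$ to a child $s'$ provides the following context-free rules on gates.
\begin{itemize}
\item If its label is $f$, it provides $(U,s)\to(V,s')$ for each rule $U\to Vf$, and $(U,s')\to(V,s)$ for each rule $Uf\to V$.
\item If its label is $\star$, it provides $(U,s)\to(U,s')$ and $(U,s')\to(U,s)$ for all $U$. It also provides the \emph{productive} rules $(U,s)\to(V,s)(V',s)$ and $(U,s)\to a$ for all rules $U\to VV'$ and $U\to a$.
\end{itemize}
An inner node of a derivation tree is called a \emph{step}. It belongs to the edge providing its rule. The \emph{yield} of a node is the interval of positions of the derived word below it.

\begin{lemma}\label{lem:board}
Every word derived from $(U_0,\mathrm{root})$ on any board is in $\cL$. Conversely, every word of $\cL$ has such a derivation in which each cell has at most two children and each edge has at most one productive step.
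\end{lemma}
\begin{proof}
Associate with a cell the stack read on the path from the root, ignoring $\star$. Then every rule of the board is a move of the grammar or does nothing. Conversely, form the prefix tree of the stacks used in a derivation. Replace each vertex by a path of $\star$-edges, long enough to give each productive step its own edge and each child its own point of attachment. Insert steps moving along these paths.
\end{proof}

For such a derivation, the \emph{weight} of a set of edges is its number of productive steps. The total weight is less than twice the length of the word. A \emph{piece} is a non-empty connected set of edges in which at most one cell, apart from the top cell, lies on an edge outside the set. This cell, if it exists, and the top cell are the \emph{boundary cells}. Gates at these cells are \emph{boundary gates}.

\begin{lemma}\label{lem:split}
A piece of weight $W>T\ge2$ can be partitioned into at most $16W/T$ pieces of weight at most $T$.
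\end{lemma}
\begin{proof}
Mark the boundary cells. Going from the leaves upwards, mark a cell if the edges of the piece that can be reached downwards from it, without passing a marked cell, have weight at least $T/2$. Then mark the lowest common ancestors of marked cells. At most $2(2+2W/T)\le 8W/T$ cells are marked. For each edge leading down from a marked cell, take this edge with everything below it as far as the next marked cells. This set has weight at most $1+T/2$ and contains at most one marked cell besides its top.
\end{proof}

Suppose that the board is partitioned into pieces. A \emph{fragment} of a derivation tree is a maximal connected set of steps belonging to one piece. Its \emph{exits} are the steps outside it whose parent is inside it. The top and the exits carry boundary gates of the piece. The \emph{rule} of the fragment has the top gate on the left and the sequence of its terminals and exit gates on the right.

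Logarithms are to base $2$. We write $H$ for entropy and $\MI$ for mutual information \cite{CT}. Entropy is at most the expected length of any prefix-free description. We also use the standard fact that $\sum_x(\sqrt{p(x)}-\sqrt{q(x)})^2$ is at most the relative entropy of $p$ with respect to $q$.

Let $\T=\R/\Z$, let $\|x\|$ be the distance from $x\in\T$ to $0$, and put $\chi(x)=\exp(2\pi i x)$. For a random $Z\in\T^k$, any $x\in\T^k$ and $0<\rho<1$ we have
\begin{equation}\label{eq:fejer}
\Pr\bigl(\|Z_j-x_j\|\le4\rho\text{ for all }j\bigr)\le O_k(\rho^k)\sum_{m\in\Z^k,\ |m|_\infty\le1/\rho}|\E\chi(m\cdot Z)|.
\end{equation}
Indeed, the indicator of the box is at most $O_k(\rho^k)$ times a sum of $O_k(1)$ translates of a product of Fej\'er kernels.

\section{A family of words in a polycyclic group}\label{sec:words}

Let $d=400$ and $D=2d+1$. Let $A\in\SL(d,\Z)$ be the companion matrix of $\prod_{k=3}^{202}(X^2-kX+1)$, and let $\be\in\Z^d$ be a cyclic vector for it. The eigenvalues of $A$ are distinct and positive, and each is greater than $2.6$ or less than $1/2.6$. Let $P\le\SL(802,\Z)$ consist of all integer matrices of the block form
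\[
\begin{pmatrix}1&*&*&*\\0&A^j&*&*\\0&0&A^i&*\\0&0&0&1\end{pmatrix},\qquad i,j\in\Z.
\]
It is an extension of a finitely generated torsion-free nilpotent group by $\Z^2$, so it is polycyclic. We view its elements as affine maps of $\Z^D$ with coordinates $(z,y,x)\in\Z\times\Z^d\times\Z^d$. It contains the translations $\tau(v)$ and the linear maps
\begin{gather*}
\hat A(z,y,x)=(z,y,Ax),\\
E_1(\alpha)(z,y,x)=(z,y+\alpha x,x),\qquad E_2(\Lambda)(z,y,x)=(z+\Lambda y,y,x),
\end{gather*}
where $\alpha\in\Z^{d\times d}$ and $\Lambda\in\Z^{1\times d}$. The element $\zeta=\tau(1,0,0)$ is central. We fix a finite symmetric generating set $\Sigma$ containing the identity, $\hat A^{\pm1}$ and $\tau(0,0,\be)\hat A^{\pm1}$. The first lemma is the familiar exponential distortion in such groups.

\begin{lemma}\label{lem:short}
The elements $\tau(u)$, $E_1(u)$ and $E_2(u)$ have word length $O(\log(2+|u|_\infty))$.
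\end{lemma}
\begin{proof}
Each of the subgroups $\{\tau(0,0,x)\}$, $\{\tau(0,y,0)\}$, $\{E_1(\alpha)\}$ and $\{E_2(\Lambda)\}$ is a lattice on which some block diagonal element acts, by conjugation, as a matrix $B$ without eigenvalues of modulus one. Split $u=u_++u_-$ into its expanding and contracting components, and let $x_j$ be a lattice point nearest to $B^{-j}u_+$. The vectors $x_j-Bx_{j+1}$ are bounded, and $x_j=0$ after logarithmically many terms. Horner's rule gives a word of logarithmic length for $x_0=\sum_jB^j(x_j-Bx_{j+1})$. We treat $u_-$ in the same way with $B^{-1}$, and a bounded vector remains. Finally, $\tau(z,0,0)$ is a commutator of $E_2(z,0,\dots,0)$ and a fixed translation.
\end{proof}

We call the words given by Lemma~\ref{lem:short} \emph{short}.

\begin{lemma}\label{lem:hyperplane}
There is a constant $c_0$ with the following property. If $Z\subseteq\Z$ is finite and $|Z|\ge c_0$, then any affine hyperplane of $\R^d$ contains $\sum_{i\in Z}\varepsilon_iA^i\be$ for a proportion at most $2^{-|Z|/(2d)}$ of the vectors $\varepsilon\in\{0,1\}^Z$.
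\end{lemma}
\begin{proof}
Let $f$ be a non-zero linear form that is constant on the hyperplane. Then $u_i=f(A^i\be)=\sum_ka_k\lambda_k^i$, where the $\lambda_k$ are the eigenvalues and not all $a_k$ vanish. The ratio of two non-zero terms is a non-constant geometric progression. So for all but $O(1)$ values of $i$, uniformly in $f$, one term is at least $100d$ times each of the others in modulus. Hence the same term dominates for at least $|Z|/(2d)$ indices $i\in Z$. Any two of the corresponding numbers $|u_i|$ differ by a factor greater than $2$, so these $u_i$ have distinct subset sums.
\end{proof}

Next, we define the words. Fix an integer $t\ge2$, which will depend on the grammar, and let $n$ be large. In this section and the next, asymptotic notation refers to $n\to\infty$ with $t$ fixed. Put
\[
L=\lceil2^{\sqrt{\log n}}\rceil,\quad \rho=n^{-1/100},\quad M=\lceil n^{1/50}\rceil,\quad R=\lceil n^{1/20}\rceil,\quad \nu=n/\sqrt L .
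\]
Note that $L=n^{o(1)}$ and that $L$ grows faster than any power of $\log n$. A \emph{sign vector} is a vector with entries in $\{0,1,-1\}$. Let $\cS$ be the set of sums $\sum_{|i|\le L}\varepsilon_iA^i\be$, where $\varepsilon$ is a sign vector with at most $t$ non-zero entries, and let
\[
N=(M!)^2\prod|\det(x_1,\dots,x_d)|,
\]
where the product is over all linearly independent $d$-tuples in $\cS$. As $|\cS|=n^{o(1)}$, we have $\log N=o(R)$.

An \emph{up-run} is a sequence of $L$ letters $\tau(0,0,b_p\be)\hat A$, each with its own \emph{bit} $b_p\in\{0,1\}$. A \emph{down-run} is defined in the same way with $\hat A^{-1}$. An \emph{epoch} consists of
\begin{itemize}
\item a short word for some $E_2(\Lambda)$, where the entries of $\Lambda$ are in $\{1,\dots,N^5\}$;
\item $2\lfloor n^{3/4}/(4L)\rfloor$ runs, alternately up and down, each preceded by a non-empty short word for its own $E_1(\alpha)$, where the entries of $\alpha$ are in $\{1,\dots,n^d\}$;
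\item a closing word for the inverse of the linear part of all the above.
\end{itemize}
This linear part is $E_2(\Lambda)E_1(\alpha')$ with $|\alpha'|_\infty\le2^{O(L)}$, so the closing word can have length $O(R)$. We concatenate $\lfloor n^{1/4}\rfloor$ epochs. The parameters $\Lambda$ and $\alpha$ will be fixed in Lemma~\ref{lem:generic}, and only the bits will vary.

Let $I$ be the set of positions in the runs. For $b\in\{0,1\}^I$, the concatenation represents the translation by $v(b)=\sum_{p\in I}b_pv_p$, for certain vectors $v_p$ with $\sum_p|v_p|_\infty\le2^R$. We use the notation $v(\varepsilon)$ for sign vectors on subsets of $I$ as well. Let $w(b)$ be the concatenation followed by a short word for $\tau((N,0,0)-v(b))$, padded with the identity letter to a length independent of $b$. Then every $w(b)$ represents $\zeta^N$. Its length is at most $n$, we have $|I|\ge n/3$, and at most $\nu$ positions lie outside $I$.

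We consider the characters
\[
\Theta=\{\theta=(\theta_z,\theta_y,\theta_x)\in(2^{-2R}\Z/\Z)^D:\ \|N\theta_z\|\ge1/7\}.
\]
This set is non-empty and has at most $2^{2DR}$ elements. The next lemma says that each of them is sensitive to the bits almost everywhere in the word.

\begin{lemma}\label{lem:generic}
There are absolute constants $c,\gamma>0$ such that for all large $n$ the parameters $\Lambda$ and $\alpha$ can be chosen as follows. For every $\theta\in\Theta$ there is a union of runs $\cE_\theta$, with at most $n^{0.999}$ positions, such that:
\begin{enumerate}[(i)]
\item if $\varepsilon\ne0$ is a sign vector on at most $\gamma\log n$ consecutive positions of a run outside $\cE_\theta$, then $\|\theta\cdot v(\varepsilon)\|>4\rho$;
\item if $X\subseteq I\setminus\cE_\theta$ has at most $t$ positions and meets $k$ runs, then any arc of radius $\rho$ contains $\theta\cdot v(\varepsilon)$ for a proportion at most $2^{-(|X|-ck)/(c\log t)}$ of the vectors $\varepsilon\in\{0,1\}^X$.
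\end{enumerate}
\end{lemma}
\begin{proof}
Choose all entries of the parameters independently and uniformly. We fix $\theta$ and show that the probability of failure is $o(2^{-2DR})$.

Consider a run with parameter $\alpha$ in an epoch with parameter $\Lambda$. The linear part of the word before $E_1(\alpha)$ has the form $g=E_2(\Lambda)E_1(\alpha')\hat A^h$. The position with offset $i\in\{0,\dots,L-1\}$ in the run has $v_p=g(0,0,x)+(\Lambda\alpha x,\alpha x,0)$, where $x=A^{\pm i}\be$. So for a sign vector $\varepsilon$ on this run and earlier runs,
\begin{equation}\label{eq:fresh}
\theta\cdot v(\varepsilon)=\omega+\beta\alpha\,x(\varepsilon),\qquad\beta=\theta_y+\theta_z\Lambda\in\T^{1\times d}.
\end{equation}
Here $x(\varepsilon)=\sum_i\varepsilon_iA^{\pm i}\be$ is summed over this run only, and $\omega$ does not depend on $\alpha$ or on later parameters.

\emph{Good epochs.} A \emph{test vector} is a non-zero vector of one of two forms:
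\begin{itemize}
\item $\sum_{j=1}^dm_jx_j$, with linearly independent $x_j\in\cS$ and integers $|m_j|\le1/\rho$;
\item $mA^iu$, with integers $|m|\le1/\rho$ and $|i|\le L$, and with $u\in\Z^d$, $|u|_\infty\le1/\rho$.
\end{itemize}
There are at most $\rho^{-d-1}n^{o(1)}$ test vectors. Each test vector $w$ satisfies $|w|_\infty\le N$ and $M!\gcd(w)\mid N$. Indeed, $\gcd(w)$ divides $\det(x_1,\dots,x_d)\gcd(m_1,\dots,m_d)$ in the first case and is at most $M$ in the second.

We claim that some coordinate $w_k$ satisfies $\|q\theta_zw_k\|\ge N^{-4}$ for all $1\le q\le M$. Otherwise $\|M!\,\theta_zw_k\|\le M!\,N^{-4}$ for all $k$. Writing $\gcd(w)=\sum_ka_kw_k$ with integers satisfying $\sum_k|a_k|\le2dN$, we would get $\|N\theta_z\|\le2d/N^2<1/7$.

For this coordinate, Dirichlet's theorem gives $q\le M$ such that $\sigma=\|q\theta_zw_k\|$ lies between $N^{-4}$ and $1/M$. As an entry $\Lambda_s$ runs through a residue class modulo $q$, the point $\beta_sw_k$ runs through a progression with step $\pm\sigma$ and with $h\ge1/\sigma$ terms. It visits the arc $\|x\|<1/M$ at most $3h\sigma$ times, with at most $3/(M\sigma)$ terms each time. Thus $\Pr(\|\beta_sw_k\|<1/M)\le9/M$, independently for $s=1,\dots,d$.

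Call the epoch \emph{good} if for every test vector $w$ there are $s,k$ with $\|\beta_sw_k\|\ge1/M$. This fails with probability at most $\rho^{-d-1}n^{o(1)}(9/M)^d\le1/n$. So, except with probability $n^{-3R/4}$, fewer than $R$ epochs are not good. We put their runs into $\cE_\theta$.

Now fix all the $\Lambda$ and reveal the $\alpha$ in order. In a good epoch, summing a geometric series in the entry $\alpha_{sk}$ gives $|\E\chi(\beta\alpha w)|\le M/n^d$ for every test vector $w$. Suppose that $\sum_{j=1}^km_jx_j$ is a test vector for all non-zero $m\in\Z^k$ with $|m|_\infty\le1/\rho$, where $k\le d$. Then \eqref{eq:fejer} gives, for any fixed $\omega_j$,
\begin{equation}\label{eq:ball}
\Pr\bigl(\|\omega_j+\beta\alpha x_j\|\le4\rho\text{ for }j=1,\dots,k\bigr)=O(\rho^k).
\end{equation}

\emph{Property (i).} Choose $\gamma$ so that $3^{\gamma\log n}\le\rho^{-1/4}$ and $\sum_{0\le i<\gamma\log n}|A^i\be|_\infty\le1/\rho$ for large $n$. For $\varepsilon$ as in (i) we have $x(\varepsilon)=A^iu$ with $|u|_\infty\le1/\rho$. Also $u\ne0$, because $\be$ is cyclic and a non-zero polynomial with coefficients $0,\pm1$ has no root greater than $2$. By \eqref{eq:fresh} and \eqref{eq:ball}, a run in a good epoch violates (i) with probability at most $L\rho^{-1/4}O(\rho)\le\rho^{1/2}$, given the past. The probability that $h=\lceil n\rho^{1/4}\rceil$ runs do so is at most $\binom nh\rho^{h/2}\le2^{-h}$. We put the violating runs into $\cE_\theta$.

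\emph{Property (ii).} Let $X\ne\emptyset$ be a set of at most $t$ positions in the runs of good epochs. Its \emph{portions} $X_1,\dots,X_k$ are its non-empty intersections with runs, in order. A \emph{relation} is a sign vector $\varepsilon$ with $\|\theta\cdot v(\varepsilon)\|\le2\rho$. Call $X_j$ \emph{tied in $X$} if the vectors $x(\varepsilon)$, taken in the run of $X_j$ for all relations $\varepsilon$ on $X_1\cup\dots\cup X_j$, span $\R^d$. There are at most $3^{td}$ choices of $d$ sign vectors, so by \eqref{eq:ball} this has probability $O(\rho^d)=O(n^{-4})$, given the past.

Call $X$ \emph{bad} if at least half of its portions are tied. This has probability $O(n^{-2k})$, and these bounds multiply for sets that meet no common run. At most $n^{k+o(1)}$ sets $X$ have $k$ portions. Hence the probability that there are $R$ bad sets, no two meeting a common run, is at most $(n^{-1+o(1)})^R$. Take a maximal family of such bad sets and put the runs they meet into $\cE_\theta$. No bad set is then disjoint from $\cE_\theta$. Except with probability $o(2^{-2DR})$, we have $|\cE_\theta|\le Rn^{3/4}+Ln\rho^{1/4}+tRL\le n^{0.999}$.

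Let $X$ be as in (ii), with $c=\max(c_0,12d)$. We may assume that $|X|>ck$. Discard the portions with fewer than $c_0$ positions and group the others by the integer part of the logarithm of their size. The union $X'$ of some group has $|X'|\ge(|X|-ck)/(2\log t)$. It is not bad, so the portions not tied in $X'$ contain at least a third of its positions.

Fix the bits of $X\setminus X'$ and choose those of $X'$ from the last portion to the first. Two solutions which agree after a portion differ by a relation on that portion and earlier ones. So, for an untied portion, the vector $x(\varepsilon)$ is confined to an affine hyperplane determined by the later bits. By Lemma~\ref{lem:hyperplane}, the proportion of solutions is at most $2^{-|X'|/(6d)}$.
\end{proof}

\section{On exchanging factors in an indexed language}\label{sec:exchange}

From now on we assume, for a contradiction, that $\cL\subseteq\Sigma^+$ is an indexed language which contains every word representing a positive power of $\zeta$ and no word representing the identity. Fix the parameters given by Lemma~\ref{lem:generic}. For each $b$, fix a board and a derivation of $w(b)$ as in Lemma~\ref{lem:board}. We let $b$ be uniformly random, so that $H(b)=|I|$.

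A \emph{scheme} is a function $Y$ of $b$ which determines a family of disjoint non-empty subsets of $I$, called \emph{parts}, each with at most $2L$ positions, and which has the following property. If $Y(b)=Y(\tilde b)$, then overwriting any collection of parts of $w(b)$ with the letters of $w(\tilde b)$ gives a word of $\cL$.

\begin{lemma}\label{lem:hash}
For every scheme $Y$ there is a function $Y'$ of $b$, with $H(Y'\mid Y)\le\nu$, such that $(Y,Y')$ determines
\begin{itemize}
\item a character $\theta\in\Theta$;
\item a collection of parts, called \emph{hashed}, which are disjoint from $\cE_\theta$;
\item for each hashed part $X$, an arc of radius $\rho$ containing $\theta\cdot v(b|_X)$.
\end{itemize}
The expected number of parts that are not hashed is at most $2n^{0.999}$.
\end{lemma}
\begin{proof}
Condition on a value of $Y$. Let the parts be $X_1,\dots,X_q$ and put $\xi_a=v(b|_{X_a})$. If $q\le n^{0.9}$, we hash no part, so assume that $q>n^{0.9}$. For any set $J$, no two possible values of $\sum_{a\in J}\xi_a$ differ by $(N,0,0)$. Otherwise overwriting the parts in $J$ would give a word of $\cL$ representing the identity.

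Take a uniformly random ordering $a_1,\dots,a_q$, independent of $b$, and condition all entropies on it. By symmetry, the numbers $h_u=H(\xi_{a_{u+1}}\mid\xi_{a_1},\dots,\xi_{a_u})$ are non-increasing, and they lie in $[0,2L]$. Put $s=\lfloor n^{1/4}\rfloor$. For some $u\le\sqrt n$ we have $h_u-h_{u+s}\le2Ls/\sqrt n$. Let
\[
Z=(\xi_{a_1},\dots,\xi_{a_u}),\qquad S_j=\xi_{a_{u+1}}+\dots+\xi_{a_{u+j}}.
\]
Since $H(S_s\mid Z)\le D(R+2)$, some $j<s$ satisfies $H(S_{j+1}\mid Z)-H(S_j\mid Z)\le D(R+2)/s$. For $S=S_j$ and $\xi=\xi_{a_{u+j+1}}$ we have
\begin{align*}
\MI(\xi;S\mid Z)&\le h_u-h_{u+j},\\
\MI(\xi;S+\xi\mid Z)&=H(S+\xi\mid Z)-H(S\mid Z)+\MI(\xi;S\mid Z).
\end{align*}
Both are $O(n^{-1/5})$. So we can fix $a_1,\dots,a_{u+j}$ in such a way that, summing over the remaining indices $a$,
\begin{equation}\label{eq:mi}
\sum_a\bigl(\MI(\xi_a;S\mid Z)+\MI(\xi_a;S+\xi_a\mid Z)\bigr)=O(n^{4/5}).
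\end{equation}

Now condition also on a value of $Z$, and write $\iota_a=\MI(\xi_a;S)+\MI(\xi_a;S+\xi_a)$. Let $f$, $f_x$ and $g$ be the square roots of the distributions of $S$, of $S$ given $\xi_a=x$, and of $S+\xi_a$. They are unit vectors in $\ell^2(\Z^D)$, and
\[
\E\|f_{\xi_a}-f\|_2^2\le\MI(\xi_a;S),\qquad \E\|f_{\xi_a}(\cdot-\xi_a)-g\|_2^2\le\MI(\xi_a;S+\xi_a).
\]
Hence $\E\|f(\cdot-\xi_a)-f(\cdot-\xi_a')\|_2^2\le8\iota_a$ for an independent copy $\xi_a'$ of $\xi_a$. Let $\mu$ be the probability measure $|\hat f(\theta)|^2d\theta$ on $\T^D$. Parseval's identity and $|1-\chi(x)|\ge4\|x\|$ give
\[
\int\sum_a\E\|\theta\cdot(\xi_a-\xi'_a)\|^2\,d\mu(\theta)\le\frac12\sum_a\iota_a.
\]
The function $f$ and its translate by $(N,0,0)$ have disjoint supports, so $\int\cos(2\pi N\theta_z)\,d\mu=0$. Therefore $\|N\theta_z\|\ge1/6$ on a set of measure at least $1/3$. At some $\theta$ in this set, the integrand above is at most $\frac32\sum_a\iota_a$. Fixing the best value of each $\xi'_a$, we get points $c_a\in\T$ with $\sum_a\E\|\theta\cdot\xi_a-c_a\|^2\le\frac32\sum_a\iota_a$.

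Call an index \emph{exceptional} if it is one of $a_1,\dots,a_{u+j}$ or if $\|\theta\cdot\xi_a-c_a\|>\rho/2$. By Markov's inequality and \eqref{eq:mi}, the expected number of exceptional indices is $O(\rho^{-2}n^{4/5})\le n^{0.9}$. Rounding $\theta$ to multiples of $2^{-2R}$ puts it in $\Theta$ and changes each $\theta\cdot\xi_a$ by less than $\rho/2$. We hash the non-exceptional parts that are disjoint from $\cE_\theta$. Finally, let $Y'$ consist of $Z$ and the set of exceptional indices. Given $Y$, its entropy is $O(L\sqrt n+n^{0.9}\log n)\le\nu$.
\end{proof}

We first apply Lemma~\ref{lem:hash} to exchanges within one derivation. A \emph{context} is the subtree at a step, possibly with the subtree at one lower step, the \emph{hole}, removed. Its positions form one interval, or two possibly empty intervals, called \emph{windows}. It is \emph{plain} if each window lies in a run, and then its \emph{content} is its string of bits. Its \emph{signature} consists of the gates at its top and hole, and of the length and direction (up or down) of each window. A plain context can be replaced by a copy of any other with the same signature, and this changes only its bits.

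\begin{lemma}\label{lem:contexts}
Let $100\le\ell\le\gamma\log n$ and $r=2^{\lfloor\ell/10\rfloor}$. Suppose that for each $b$ we are given $m=m(b)$ plain contexts, no two sharing a step and each with at least $\ell$ positions. Suppose that they are partitioned into classes of $r$ contexts with equal signatures. If $Y_0$ records the windows of the contexts and the partition, then
\[
\ell\,\E m\le40\,(H(Y_0)+\nu).
\]
\end{lemma}
\begin{proof}
Let $Y$ consist of $Y_0$, the bits outside the contexts, and the multiset of contents of each class. This is a scheme whose parts are the position sets of the contexts. Indeed, if $Y(b)=Y(\tilde b)$, then each content in $\tilde b$ occurs in $b$ in the same class. A set of size $Q\ge r$ has at most $(2Q)^r/r!\le Q^r(8/r)^r$ multisets of size $r$, so
\[
H(Y\mid Y_0)\le|I|-(\log r-3)\E m.
\]

Take $Y'$ from Lemma~\ref{lem:hash}. Say that a hashed context \emph{collides} with another context of its class if the content of the latter, written in place of the former, also gives a value in its arc. Let $\kappa$ be the expected number of colliding contexts. Given $(Y,Y')$, a hashed context that does not collide has only one possible content, and any other has at most $r$. From $|I|\le H(Y)+H(Y'\mid Y)+H(b\mid Y,Y')$ we get
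\begin{equation}\label{eq:many}
(\log r-3)\E m\le H(Y_0)+\nu+(\kappa+2n^{0.999})\log r.
\end{equation}

On the other hand, collisions compress $b$. Let each colliding context point to one with which it collides, and delete one pointer from each cycle. At least half of the pointers remain. Given $Y_0$, write down $\theta$, one bit per context saying whether it has a pointer, and the pointers. Then write down $b$, omitting the first $\lceil\ell/2\rceil$ bits of a longest window of each context with a pointer.

The omitted bits can be recovered one context at a time. Once the content pointed to is known, the value $\theta\cdot v$ of the context is known up to $2\rho$, and Lemma~\ref{lem:generic}(i) leaves only one possibility. Each pointer saves at least $\ell/2-\log r\ge2\log r$ bits, so
\[
\kappa\log r\le H(Y_0)+2DR+\E m.
\]
Together with \eqref{eq:many}, this gives $(\log r-4)\E m\le2H(Y_0)+2\nu$. It remains to note that $\log r-4\ge\ell/20$.
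\end{proof}

\section{Short descriptions of derivations}\label{sec:charts}

In this section, we cut the board into pieces of bounded weight and show that few bits are needed to say which parts of the word come from the same piece. Naming a piece directly costs about $\log n$ bits, which is too much, so we refine the partition gradually.

Let $K$ be the number of nonterminals. We choose constants in the following order. First take $0<\eta\le\min(1,\gamma/2)$ with $(|\Sigma|+2K)^\eta\le2^{1/4}$. Next put $\delta=\min(1/50,\eta/(80C_1))$, where $C_1$ is the absolute constant in \eqref{eq:brackets} below. Then take a large integer $T$, in particular with $T^\delta\ge\max(2,K)$ and $\eta\log T\ge100$. Finally put $t=T^2$ and let $n$ be large. Define
\[
T_i=T^{(1+\delta)^i},\qquad\ell_i=\eta\log T_i,
\]
and let $g=O(\log\log n)$ be the first index with $T_g\ge2n$.

At level $g$ the whole board is one piece. To pass from level $i+1$ to level $i$, we split each piece of weight greater than $T_i$ by Lemma~\ref{lem:split}. Each piece has at most $16T_i^\delta$ subpieces, and level $i<g$ has at most $1+\sum_{j\ge i}32n/T_j\le66n/T_i$ pieces. We number the subpieces of each piece. The \emph{name} of a piece is the sequence of numbers leading to it.

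A node is \emph{$i$-long} if its yield has at least $\ell_i$ positions. A fragment $F$ of level $i$ is \emph{long} if its top is $i$-long, and its \emph{long exits} are its $i$-long exits. For a long $F$, let $X(F)$ be the yield of its top minus the yields of its long exits. The sets $X(F)$ of one level partition the positions of the word.

The unique fragment of level $g$ is \emph{tracked}. A long fragment $F$ of level $i<g$ is \emph{tracked} if it lies in a tracked fragment of level $i+1$ and $|X(F)|\ge\ell_i$. The \emph{chart} $\cC_i$ records, for each tracked fragment of level $i$, the yields of its top and of its long exits, and the name of its piece. Let $k_i$ be the number of yields recorded, and let $u_i$ be the number of positions that lie in $X(F)$ for no tracked $F$ of level $i$. Put
\[
\Phi_i=H(\cC_i)+\E k_i\cdot\log T_i+\E u_i.
\]

We describe a set of $k\le O(n)$ nodes by inserting a pair of labelled brackets around each yield. We have $\binom{n+2k}{2k}\le(e(1+n/(2k)))^{2k}$ for $k\geq1$, and the right side increases with $k$. So, if there are at most $T_i^{8\delta}$ labels, the description takes at most
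\begin{equation}\label{eq:brackets}
C_1\delta\,(k+nT_i^{-\delta})\log T_i+O(\log n)
\end{equation}
bits, for an absolute constant $C_1$.

\begin{lemma}\label{lem:round}
There is a constant $C_2\ge1$, depending only on $\eta$, such that for all $i<g$
\[
\Phi_i\le C_2(\Phi_{i+1}+e_i),\qquad\text{where }e_i=nT_i^{-\delta}\log T_i+\nu\log n.
\]
\end{lemma}
\begin{proof}
For each tracked fragment $F$ of level $i+1$, form the tree whose vertices are the long fragments of level $i$ inside $F$ and the $i$-long exits of $F$, ordered as in the derivation. It has three kinds of leaves: long exits of $F$; other $i$-long exits of $F$, which we call \emph{strays}; and fragments without long exits. The set $X(F)$ is the disjoint union of the yields of the strays and the sets $X(F')$ for the fragments $F'$ in this tree.

We now form contexts. For each leaf of the second or third kind, take the whole subtree of the derivation at that leaf. Next consider a maximal chain of vertices with exactly one child. Cut it from the top into groups, closing a group as soon as the sizes $|X(F')|$ in it add up to at least $\ell_i$. Each closed group gives a context, whose hole is the long exit of its last fragment. Let $m$ be the number of contexts obtained from all $F$. No two of them share a step, and each has at least $\ell_i$ positions, all within one set $X(F)$.

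The trees have $\lambda\le m+k_{i+1}$ leaves in total. They have at most $\lambda$ branching vertices, with at most $2\lambda$ children altogether, and at most $2\lambda$ maximal chains. A tracked fragment on a chain closes its group. Hence
\begin{equation}\label{eq:k}
k_i\le2m+3\lambda\le5(m+k_{i+1}).
\end{equation}
The positions lost at this level number fewer than $\ell_{i+1}$ per stray, $2\ell_i$ per closed group, and $\ell_i$ per branching vertex or unfinished group. Hence
\begin{equation}\label{eq:u}
u_i\le u_{i+1}+5\ell_{i+1}(m+k_{i+1}).
\end{equation}
Given $\cC_{i+1}$, we obtain $\cC_i$ from $k_i$ pairs of brackets, marked as tops or exits, with the number of the subpiece attached to each top. The rest of each name is read from $\cC_{i+1}$, since $\emptyset\ne X(F')\subseteq X(F)$. By \eqref{eq:brackets},
\begin{equation}\label{eq:H}
H(\cC_i)\le H(\cC_{i+1})+O(\E k_i\cdot\log T_i+e_i).
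\end{equation}

It remains to bound $\E m$. Discard the contexts with more than $T_i^\delta$ positions, of which there are at most $nT_i^{-\delta}$. Discard also those that are not plain. Each of these contains a position outside $I$, so there are at most $\nu$ of them.

The top and the hole of a context coming from $F$ carry boundary gates of subpieces of the piece of $F$. This piece is known from $\cC_{i+1}$ and the positions of the context, so each gate is specified by one of at most $32KT_i^\delta\le T_i^{7\delta}$ labels. Sort the remaining contexts by the piece of $F$, the labels, and the lengths and directions of the windows. There are at most $(66n/T_i)T_i^{21\delta}$ sorts, and contexts of one sort have the same signature. Cut each sort, from left to right, into classes of size $r=2^{\lfloor\ell_i/10\rfloor}\le T_i^{1/10}$. As $T$ is large, at most $nT_i^{-\delta}$ contexts are left over.

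The windows and the classes are determined by $\cC_{i+1}$ and at most $2m$ pairs of labelled brackets. We may suppose that $C_1$ was chosen large enough for \eqref{eq:brackets} to cover $2k$ pairs. Then Lemma~\ref{lem:contexts} gives
\[
\eta\,(\E m-2nT_i^{-\delta}-\nu)\log T_i\le40\bigl(H(\cC_{i+1})+C_1\delta(\E m+nT_i^{-\delta})\log T_i+2\nu\bigr).
\]
Since $40C_1\delta\le\eta/2$, we get $\E m\cdot\log T_i=O_\eta(H(\cC_{i+1})+e_i)$. The claim now follows from \eqref{eq:k}, \eqref{eq:u} and \eqref{eq:H}.
\end{proof}

\begin{lemma}\label{lem:chart}
If $T$ is large and $n$ is large in terms of $T$, then $\Phi_0\le nT^{-\delta/2}$.
\end{lemma}
\begin{proof}
We have $\Phi_g=\log T_g=O(\log n)$ and $C_2^g=(\log n)^{O(1)}$. Since $\nu(\log n)^{O(1)}=o(n)$, Lemma~\ref{lem:round} gives
\[
\Phi_0\le o(n)+n\sum_{i\ge0}C_2^{i+1}T_i^{-\delta}\log T_i.
\]
As $T_i\ge T^{1+i\delta}$ and $C_2$ does not depend on $T$, the sum is at most $\frac12T^{-\delta/2}$ for large $T$.
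\end{proof}

\section{The co-word problem in the special linear group}\label{sec:main}

So far every exchange has used a single board. We now exchange pieces of different boards.

\begin{theorem}\label{thm:main}
Every indexed language over $\Sigma$ which contains all words representing positive powers of $\zeta$ also contains a word representing the identity. In particular, the polycyclic group $P$ is not co-indexed.
\end{theorem}
\begin{proof}
Suppose that $\cL$ is a counterexample, and keep the notation of the previous sections. All pieces and fragments in this proof have level $0$. Let $Y$ consist of the chart $\cC_0$ and the following data. For the top and the long exits of each tracked fragment, it records the nonterminal and which boundary cell of the piece is used. For each piece $\pi$ named in $\cC_0$, it records the number of boundary cells and three lists:
\begin{enumerate}[(a)]
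\item for each boundary gate, all words of length less than $\ell_0$, over the terminals and boundary gates, that can be derived from it using only the edges of $\pi$;
\item for each boundary gate, all terminal words of length less than $\ell_0$ that can be derived from it using the whole board;
\item the rules of the untracked fragments of $\pi$ whose right side has length at least $\ell_0$.
\end{enumerate}

First we bound $H(Y)$. By the choice of $\eta$, lists (a) and (b) take $O(T^{1/4})$ bits per piece, where the constant depends only on the grammar. A fragment $F$ in (c) is long, and the length of its right side is at most $|X(F)|$ plus its number of long exits. The sizes $|X(F)|$ add up to at most $u_0$. If $F$ has exactly one long exit, then $|X(F)|\ge1$. The tree of all long fragments has at most $k_0+u_0$ leaves, so the fragments with two or more long exits have at most $2(k_0+u_0)$ of them in total. Thus the lists (c) have total length $O(k_0+u_0)$. By Lemma~\ref{lem:chart}, for large $T$,
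\begin{equation}\label{eq:HY}
H(Y)\le O(\Phi_0+nT^{-3/4})\le nT^{-\delta/3}.
\end{equation}

For a piece $\pi$ named in $\cC_0$, let $X(\pi)$ be the union of the sets $X(F)$ over its tracked fragments. Every tracked fragment has a productive step, so the right sides of their rules have at most $2T$ symbols in total. Hence $|X(\pi)|\le2T\ell_0\le t$. We claim that $Y$ is a scheme whose parts are those sets $X(\pi)$ that are contained in $I$.

Let $Y(b)=Y(\tilde b)$ and let $J$ be a collection of the corresponding pieces. In the board of $b$, replace each piece of $J$ by the piece with the same name in the board of $\tilde b$, identifying the boundary cells. The result is again a board.

Suppose that a boundary gate derives a terminal word of length less than $\ell_0$ on the board of $b$. No rule erases, so every fragment of that derivation has a right side of length less than $\ell_0$. By (a), the rules of these fragments can still be derived after the replacement. So the gate derives the same word on the new board.

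Now consider the derivation of $w(b)$. Remove each tracked fragment of a piece in $J$, together with the subtrees at those exits that are not long. Insert the tracked fragment for $\tilde b$ with the same entry in the chart. It has the same gates and yields at its top and long exits. The words below its other exits are in the lists (b). They can therefore be derived on the board of $b$, and hence on the new board. Every remaining fragment either belongs to an unchanged piece or has a rule that can be derived in the new piece, by (a) or (c). We have derived $w(b)$ with the parts $X(\pi)$, $\pi\in J$, overwritten by the letters of $w(\tilde b)$. By Lemma~\ref{lem:board}, this word is in $\cL$, which proves the claim.

Take $Y'$ from Lemma~\ref{lem:hash}. The expected number of positions in hashed parts is at least
\[
|I|-\E u_0-t\nu-2tn^{0.999}\ge n/3-\Phi_0-o(n).
\]
The parts consist of at most $k_0$ intervals in total, each within a run. Applying Lemma~\ref{lem:generic}(ii) to every hashed part, we obtain
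\[
H(b\mid Y,Y')\le|I|-\frac{n/3-(c+1)\Phi_0-o(n)}{c\log t}\le|I|-\frac n{8c\log T}.
\]
Since $|I|=H(b)\le H(Y)+H(Y'\mid Y)+H(b\mid Y,Y')$, it follows from \eqref{eq:HY} that
\[
\frac n{8c\log T}\le nT^{-\delta/3}+\nu.
\]
This is false when $T$ is large and $n$ is large in terms of $T$.

Finally, $\zeta$ has infinite order. So the co-word problem of $P$ contains all words representing its positive powers and no word representing the identity, and it cannot be indexed.
\end{proof}

\begin{corollary}
For $m\ge802$, the group $\SL(m,\Z)$ is neither co-indexed nor co-ET0L. The same holds for every finitely generated group containing it.
\end{corollary}
\begin{proof}
These groups contain $P$, and ET0L languages are indexed.
\end{proof}

\begin{corollary}
There is a co-indexed polycyclic group $G$ such that some semidirect product $G\rtimes\Z$ is not co-indexed.
\end{corollary}
\begin{proof}
The group $P$ has a subnormal series from the trivial group with infinite cyclic factors. Take the first term that is not co-indexed, and let $G$ be the preceding term.
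\end{proof}

\section{Concluding remarks}

In this paper, we showed that indexed grammars cannot describe the non-trivial products in every group of integer matrices, and that they fail already for a polycyclic group. We made no attempt to minimize the dimension. However, the proof of Lemma~\ref{lem:generic}(ii) needs $d$ to be large, and our argument does not decide whether $\SL(3,\Z)$ is co-indexed. It also relies on exponential distortion to reach the element $\zeta^N$, so it does not apply to nilpotent groups. The natural next questions are whether the Heisenberg group is co-indexed and, more generally, whether every co-indexed polycyclic group is virtually abelian.

\end{document}
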